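\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[height=23cm,a4paper,hmargin={3cm,2.5cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bW}{\mathbb W}
\newcommand{\bM}{\mathbb M}
\newcommand{\bL}{\mathbb L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\Ker}{\operatorname{Ker}}
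\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dvg}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Homogenization of the nonstationary Maxwell system]
{Homogenization of the nonstationary Maxwell system and of symmetric hyperbolic systems:\\ Sharp operator estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In $L_2(\R^d;\C^n)$, we study the evolution group of a symmetric hyperbolic system $i\partial_\tau(\bW_\eps u)=A(\bD)u$ whose symbol has constant rank. The material law $\bW_\eps$ is $\eps$-periodic, bounded and positive definite, and may contain a convolution type term. The main example is the Maxwell system in which both the permittivity and the permeability oscillate and are merely measurable. The cell problems determine a rational number $\beta\in[1/2,1]$ such that the homogenization error in the $(H^{1+\beta}\to L_2)$-norm is $O(\eps(1+|\tau|)^\beta)$. If $\beta>1/2$, we prove matching lower bounds in the whole Sobolev scale. The effective speeds are allowed to cross. For the Maxwell system with real coefficients, $\beta=1$ if the medium is optically active along an optical axis, and $\beta=1/2$ otherwise. For other systems intermediate values occur.
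\end{abstract}

\maketitle

\section*{Introduction}

This article belongs to the quantitative theory of periodic homogenization; for the qualitative theory, see \cite{BLP,JKO}. We determine how accurately, and for how long, the effective Maxwell equations describe waves in a periodic medium. We adapt a method that Piatnitski, Sloushch, Suslina and Zhizhina \cite{PSSZ2} used for resolvents of convolution type operators.

\subsection{Operator estimates for hyperbolic problems}
Let $\mathcal A_\eps=b(\bD)^*g(\bx/\eps)b(\bD)$ be an elliptic second order operator of the class introduced by Birman and Suslina \cite{BSu1}, and let $\mathcal A^0$ be its effective operator. They proved in \cite{BSu2} that
\begin{equation}\label{cos}
\|\cos(\tau\mathcal A_\eps^{1/2})-\cos(\tau(\mathcal A^0)^{1/2})\|_{H^2\to L_2}\le C(1+|\tau|)\eps .
\end{equation}
The operator sine was treated by Meshkova \cite{M}.

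Dorodnyi and Suslina \cite{DSu1,DSu2} examined the sharpness of \eqref{cos}. Along a ray $\bk=t\bth$, the lowest Bloch frequencies have the form $\gamma_j(\bth)t+O(t^2)$, where the $\gamma_j(\bth)$ are the effective speeds. If some frequency has a nonzero term of order $t^2$, then \eqref{cos} is sharp. If all these terms vanish, they replace $H^2$ by $H^{3/2}$ and $1+|\tau|$ by $(1+|\tau|)^{1/2}$. This improvement needs one more hypothesis: either the entire matrix correction of this order is zero, or the multiplicities of the speeds do not depend on $\bth$. The order of the error for \emph{crossing speeds} is thus left undetermined.

For the stationary Maxwell system, operator estimates were obtained by Suslina \cite{Su1,Su2}. The nonstationary system was treated in \cite{DSu3} for \emph{constant permeability}, by reduction to an operator of the above class. This reduction is not available when both coefficients oscillate, and to our knowledge that case has remained open. The two questions are linked, because the two speeds of light in a crystal with real coefficients always coincide in some directions. We answer both.

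\subsection{Setting of the problem. Main results}
Let $\eta(\bx)$ and $\mu(\bx)$ be real symmetric $\Z^3$-periodic matrices that are measurable, bounded and uniformly positive definite. Write $\eta^\eps(\bx)=\eta(\bx/\eps)$, and similarly for other periodic functions. Consider the system
\begin{equation}\label{maxwell}
\partial_\tau(\eta^\eps\bE)=\curl\bH,\qquad \partial_\tau(\mu^\eps\bH)=-\curl\bE,\qquad \dvg\eta^\eps\bE=\dvg\mu^\eps\bH=0 .
\end{equation}
Let $z_\eps(\tau)=(\eta^\eps\bE,\mu^\eps\bH)$ be the pair of inductions. Let $z_0(\tau)$ be the same pair for the system with the usual effective matrices $\eta^0,\mu^0$. We give both the same divergence free initial value $z$ and put
\begin{equation}\label{es}
\mathfrak e_s(\eps,\tau):=\sup_{\|z\|_{L_2}\le1}\|z_\eps(\tau)-z_0(\tau)\|_{H^{-s}(\R^3)},\qquad 0<\eps\le1 .
\end{equation}
The cell problems define a function $\mathfrak g(\bth)$ on the unit sphere, the gyration. The directions in which the two effective speeds coincide are called the optical axes. Theorem \ref{thMaxwell} gives the following alternative. If $\mathfrak g\ne0$ on some optical axis, then, with a constant $\tau_0$,
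\[
\mathfrak e_s(\eps,\tau)\asymp\min\{1,\eps|\tau|\}^{s/2},\qquad 0\le s\le2,\quad|\tau|\ge\tau_0 .
\]
If $\mathfrak g=0$ on all optical axes, then
\[
\mathfrak e_s(\eps,\tau)\le C\bigl(\eps^2(1+|\tau|)\bigr)^{s/3},\qquad 0\le s\le3/2,\quad\tau\in\R ,
\]
and this bound is attained in examples. The fields $\bE,\bH$ are approximated in $L_2$, with a corrector, at the same rates.

This is a special case of a theorem on systems $i\partial_\tau(\bW_\eps u)=A(\bD)u$, which also include acoustics, elasticity, and bianisotropic and spatially nonlocal media. Let $\bM_\eps=\bW_\eps^{-1}A(\bD)$, and let $\bM^0$ be the effective operator. Our \emph{main result} (Theorem \ref{thMain}) provides a rational number $\beta\in[1/2,1]$ such that
\[
\bigl\|e^{-i\tau\bM_\eps}-e^{-i\tau\bM^0}-Y^\eps\Pi_\eps(e^{-i\tau\bM^0}-I)\bigr\|_{H^s\to L_2}
\le C\bigl(\eps(1+|\tau|)^\beta\bigr)^{\frac s{1+\beta}},\quad 0\le s\le1+\beta .
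\]
Here $Y$ solves the cell problem and $\Pi_\eps$ is a frequency cutoff. For $\beta>1/2$ the theorem also gives the matching lower bound. The number $\beta$ compares the coupling of two effective modes with the difference of their speeds. We exhibit a system of three wave equations with $\beta=3/4$. So for crossing speeds the error can have an order different from both orders found in \cite{DSu1,DSu2}.

We also construct dispersive effective systems for times of any order $\eps^{-m}$ (Theorem \ref{thLong}). For the scalar wave equation such models are known \cite{DLS,BG,ALR}. Ours keep the symmetric form of the original system and conserve an energy.

\subsection{Method}
As in \cite{BSu1}, scaling and the Gelfand transform lead to a family $\bM(\bk)$ on the cell. The works \cite{BSu2,DSu1,DSu2,DSu3} rely on analytic perturbation theory along each ray. Near crossings, the expansions of individual branches are not uniform in the direction.

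From \cite{PSSZ2} (see also \cite{PSSZ1}) we take the idea of dispensing with eigenvalue branches. One integrates the resolvent around the threshold and controls it by the resolvent identity. The contour formula is classical \cite{K}. The point of \cite{PSSZ2} is that it yields the threshold approximations from nothing more than a spectral gap and finitely many derivatives of the family, which the Schur test derives from moments of the kernel.

Three further steps are needed here. First, the threshold is an eigenvalue of infinite multiplicity, in general. We move away all of its eigenspace except an $n$-dimensional part. This is related to the elliptic extension of the Maxwell operator in \cite{Su1,DSu3} and to the regularized projections in \cite{DL}. Second, we show that the remaining part of $\bM(\bk)$ is \emph{exactly} similar to $W(\bk)^{-1}A(\bk)$, with a smooth Hermitian matrix $W(\bk)$. Third, we handle crossings by applying the resolvent identity again, at a distance of the inverse time from the spectrum, in a norm adapted to the gaps between the speeds.

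\subsection{Plan of the paper}
Section \ref{S1} contains the direct integral decomposition and the cell problems. In Section \ref{S2} we construct $W(\bk)$ and define $\beta$. The exponential of $\bM(\bk)$ is studied in Section \ref{S3}. The homogenization theorems are proved in Section \ref{S4}. The Appendix (Section \ref{S5}) presents three examples.

\subsection{Notation}
We put $\bD=-i\nabla$, $\Omega=[0,1)^d$, $\widetilde\Omega=[-\pi,\pi)^d$ and $\langle\bxi\rangle=(1+|\bxi|^2)^{1/2}$. The Fourier transform $f\mapsto\widehat f$ is unitary. The inner products in $\C^n$ and $L_2$ are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$. Adjoints always refer to these products, and $\Re X=(X+X^*)/2$.

Vectors of $\C^n$ are identified with constant functions on $\Omega$, and $Pu=\int_\Omega u\,d\bx$. An $(n\times n)$-matrix function $\Phi$ with entries in $L_2(\Omega)$ is regarded as an operator $\C^n\to L_2(\Omega;\C^n)$, so that $\Phi^*u=\int_\Omega\Phi(\bx)^*u(\bx)\,d\bx$. Positive constants $c,C$ may depend on the system, but not on $\eps$, the time or the quasimomentum. The sign $\asymp$ denotes a two-sided bound with such constants. We agree that $0^0=1$.

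\section{Periodic symmetric hyperbolic system:\\ direct integral decomposition and cell problems}\label{S1}

\subsection{The operator $\bM$}
Let $A(\bxi)=\sum_{j=1}^dA_j\xi_j$, where the $A_j$ are Hermitian $(n\times n)$-matrices. We assume throughout that the rank of $A(\bxi)$ is positive and is the same for all $\bxi\in\R^d\setminus\{0\}$. By compactness of the sphere, there is $\alpha>0$ such that
\begin{equation}\label{alpha}
|\lambda|\ge\alpha|\bxi|\quad\text{for every nonzero eigenvalue $\lambda$ of }A(\bxi).
\end{equation}
The operator $A(\bD)$ is selfadjoint in $L_2(\R^d;\C^n)$ on its maximal domain.

The material law is the operator
\[
\bW u(\bx)=w(\bx)u(\bx)+\int_{\R^d}K(\bx,\by)u(\by)\,d\by .
\]
Here $w$ is a bounded measurable $\Z^d$-periodic matrix. The kernel satisfies $K(\bx+\bn,\by+\bn)=K(\bx,\by)$ for $\bn\in\Z^d$, and $|K(\bx,\by)|\le a(\bx-\by)$ with $a\in L_1(\R^d)$. We assume throughout that
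\begin{equation}\label{pos}
\bW=\bW^*,\qquad c_-I\le\bW\le c_+I,\qquad c_->0,
\end{equation}
and that for some integer $m\ge1$
\[
M_m(a):=\int_{\R^d}|\bx|^ma(\bx)\,d\bx<\infty .
\]
In the \emph{local case} $K=0$ every $m$ is admissible. The operator $\bM:=\bW^{-1}A(\bD)$ is selfadjoint with respect to the inner product $(\bW\cdot,\cdot)$.

\subsection{Direct integral decomposition}
The Gelfand transform
\[
\mathcal Gf(\bk,\bx)=\sum_{\bn\in\Z^d}\widehat f(\bk+2\pi\bn)e^{2\pi i\langle\bn,\bx\rangle},\qquad \bk\in\widetilde\Omega,\ \bx\in\Omega,
\]
maps $L_2(\R^d;\C^n)$ unitarily onto $L_2(\widetilde\Omega\times\Omega;\C^n)$. It decomposes $A(\bD)$, $\bW$ and $\bM$ into direct integrals of the following operators on periodic functions:
\begin{gather*}
\bA(\bk)=A(\bD+\bk)=\bA(0)+A(\bk),\qquad \bM(\bk)=\bW(\bk)^{-1}\bA(\bk),\\
\bW(\bk)u(\bx)=w(\bx)u(\bx)+\int_{\R^d}K(\bx,\by)e^{-i\langle\bk,\bx-\by\rangle}u(\by)\,d\by .
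\end{gather*}
The domain of $\bA(\bk)$ does not depend on $\bk$.

We call a function of $\bk$, with values in bounded operators, \emph{regular} if it is of class $C^m$ in the operator norm and, in the local case, real analytic.

\begin{lemma}\label{lemW}
The function $\bW(\bk)$ is regular, and $c_-I\le\bW(\bk)\le c_+I$.
\end{lemma}

\begin{proof}
By the Schur test, a kernel bounded by $b(\bx-\by)$ defines an operator of norm at most $\|b\|_{L_1(\R^d)}$ on periodic $L_2$-functions. Derivatives of order $p\le m$ of our kernel with respect to $\bk$ are bounded by $|\bx-\by|^pa(\bx-\by)$. Dominated convergence gives differentiability and continuity in norm. In the local case $\bW(\bk)$ is constant. The inequalities hold for almost all $\bk$ by \eqref{pos}, and hence for all $\bk$.
\end{proof}

Let $\mathfrak H(\bk)$ be the space $L_2(\Omega;\C^n)$ with the inner product $(\bW(\bk)\cdot,\cdot)$. The operator $\bM(\bk)$ is selfadjoint in $\mathfrak H(\bk)$.

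\subsection{Static fields}
For $|\bk|<1$, let $Q(\bk)$ be the orthogonal projection of $L_2(\Omega;\C^n)$ onto $\{u\in\Ker\bA(\bk):Pu=0\}$. The projection onto the same subspace that is orthogonal in $\mathfrak H(\bk)$ is
\begin{equation}\label{Qtilde}
\widetilde Q(\bk)=Q\bigl(Q\bW(\bk)Q+I-Q\bigr)^{-1}Q\bW(\bk),\qquad Q=Q(\bk).
\end{equation}
In particular, $\widetilde Q(\bk)u=0$ if and only if $Q(\bk)\bW(\bk)u=0$.

\begin{lemma}\label{lemQ}
The functions $Q(\bk)$ and $\widetilde Q(\bk)$ are regular. Zero is the only point of the spectrum of $\bM(0)$ in $(-d_0,d_0)$, where $d_0:=2\pi\alpha/c_+$.
\end{lemma}

\begin{proof}
On the Fourier mode with index $\bn$, the operator $\bA(\bk)$ acts as $A(2\pi\bn+\bk)$. By \eqref{alpha}, its restriction to functions with zero mean has no nonzero spectrum in $(-\pi\alpha,\pi\alpha)$. So $Q(\bk)$ is the Riesz projection of this restriction for the fixed circle $|\zeta|=\pi\alpha/2$, extended by zero to constants. The perturbation $A(\bk)$ is bounded and linear in $\bk$, whence $Q(\bk)$ is analytic. Now \eqref{Qtilde} and Lemma \ref{lemW} show that $\widetilde Q(\bk)$ is regular.

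If $u$ belongs to the domain of $\bA(0)$ and is orthogonal to $\Ker\bA(0)$ in $\mathfrak H(0)$, then
\[
\|u\|_{\mathfrak H(0)}\le c_+^{1/2}\dist_{L_2}(u,\Ker\bA(0))\le\frac{c_+^{1/2}}{2\pi\alpha}\|\bA(0)u\|_{L_2}\le d_0^{-1}\|\bM(0)u\|_{\mathfrak H(0)} .
\]
This proves the second assertion.
\end{proof}

\subsection{Cell problems}\label{cell}
We have $\Ker\bA(0)=\C^n\oplus\Ran Q(0)$. Define periodic matrix functions $Y$ and $J_0$ by
\[
Yv:=-\widetilde Q(0)v\quad(v\in\C^n),\qquad J_0:=I+Y .
\]
Then $Q(0)Y=Y$, $PJ_0=I$ and $Q(0)\bW(0)J_0=0$. The \emph{effective matrix} and the effective symbol are
\[
W^0:=J_0^*\bW(0)J_0=P\bW(0)J_0,\qquad S^0(\bk):=(W^0)^{-1}A(\bk).
\]
Since $\|J_0v\|_{L_2}\ge|v|$ and $\|J_0v\|_{\mathfrak H(0)}\le\|v\|_{\mathfrak H(0)}$, we have $c_-I\le W^0\le c_+I$.

The columns of the flux $\Sigma:=\bW(0)J_0-W^0$ are orthogonal to $\Ker\bA(0)$, and $\bA(0)$ has closed range by \eqref{alpha}. Hence there is a unique matrix function $Z$, with columns orthogonal to $\Ker\bA(0)$, such that
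\[
\bA(0)Z=\Sigma .
\]
The matrix $\Lambda:=Z^*\Sigma$ is Hermitian. With $\bW^1(\bk):=\sum_jk_j\partial_j\bW(0)$, put
\begin{equation}\label{W1}
W^1(\bk):=J_0^*\bW^1(\bk)J_0+\Re\bigl(\Lambda S^0(\bk)-2Z^*A(\bk)Y\bigr).
\end{equation}
This Hermitian matrix is linear in $\bk$. In the local case its first term is absent.

\section{Threshold characteristics of the system near zero frequency}\label{S2}

\subsection{The threshold projection}
Consider the operator
\[
\bL(\bk):=\bM(\bk)+d_0\widetilde Q(\bk),
\]
which is selfadjoint in $\mathfrak H(\bk)$. The subspace $\Ran Q(\bk)\subset\Ker\bM(\bk)$ reduces it. On this subspace $\bL(\bk)=d_0I$, and on its orthogonal complement in $\mathfrak H(\bk)$ we have $\bL(\bk)=\bM(\bk)$. Let $F(\bk)$ be the spectral projection of $\bL(\bk)$ for the interval $(-d_0/2,d_0/2)$. Then $\widetilde Q(\bk)F(\bk)=0$.

Below, $\delta\in(0,1)$ is a constant which will be decreased finitely many times.

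\begin{proposition}\label{propF}
For $|\bk|\le\delta$ the projection $F(\bk)$ is regular and has rank $n$. Moreover, $\Ran F(0)=\Ran J_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemQ}, the spectrum of $\bL(0)$ in $(-d_0,d_0)$ is $\{0\}$. The kernel of $\bL(0)$ is $\Ker\bA(0)\cap\Ker\widetilde Q(0)=\Ran J_0$, and has dimension $n$. Therefore
\[
R_0(\zeta):=\bigl(\bW(0)(\bL(0)-\zeta I)\bigr)^{-1}
\]
is bounded uniformly on the circle $|\zeta|=d_0/2$. The operator $\bW(\bk)(\bL(\bk)-\zeta I)$ differs from its value at $\bk=0$ by
\[
\mathbb B(\bk,\zeta)=A(\bk)+\bW(\bk)(d_0\widetilde Q(\bk)-\zeta I)-\bW(0)(d_0\widetilde Q(0)-\zeta I).
\]
This difference is bounded, regular and $O(|\bk|)$, uniformly on the circle. Choose $\delta$ so that $\|R_0(\zeta)\mathbb B(\bk,\zeta)\|\le1/2$. Then the circle lies in the resolvent set of $\bL(\bk)$, and the resolvent identity gives
\[
F(\bk)=-\frac1{2\pi i}\oint_{|\zeta|=d_0/2}\bigl(I+R_0(\zeta)\mathbb B(\bk,\zeta)\bigr)^{-1}R_0(\zeta)\bW(\bk)\,d\zeta .
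\]
Thus $F(\bk)$ is regular. A norm continuous family of projections has constant rank.
\end{proof}

\subsection{Exact reduction to a system with constant coefficients}

\begin{theorem}\label{thRed}
For $|\bk|\le\delta$ there are a regular bijection $J(\bk):\C^n\to\Ran F(\bk)$ and a regular Hermitian matrix $W(\bk)$ such that $J(0)=J_0$, $W(0)=W^0$, $\frac12c_-I\le W(\bk)\le2c_+I$, and
\begin{equation}\label{red}
J(\bk)^*\bW(\bk)J(\bk)=W(\bk),\qquad \bM(\bk)J(\bk)=J(\bk)S(\bk),
\end{equation}
where $S(\bk):=W(\bk)^{-1}A(\bk)$. If $M_2(a)<\infty$, then
\begin{equation}\label{Wexp}
W(\bk)=W^0+W^1(\bk)+O(|\bk|^2).
\end{equation}
\end{theorem}

\begin{proof}
Since $PF(0)J_0=I$, for small $\bk$ we may put
\[
J_1:=F(\bk)J_0\bigl(PF(\bk)J_0\bigr)^{-1},\qquad V:=P\bW(\bk)J_1,\qquad G:=J_1^*\bW(\bk)J_1 .
\]
These functions are regular, and at $\bk=0$ they equal $J_0$, $W^0$, $W^0$. Also $PJ_1=I$, so $J_1$ is a bijection onto $\Ran F(\bk)$. This subspace is invariant under $\bM(\bk)$. Hence, for some matrix $S_1$,
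\begin{equation}\label{inv}
\bA(\bk)J_1=\bW(\bk)J_1S_1 .
\end{equation}
Applying $P$ to \eqref{inv}, we get $A(\bk)=VS_1$. Applying $J_1^*$, we see that $GS_1$ is Hermitian. With $B:=GV^{-1}$ this reads
\[
GS_1=BA(\bk)=A(\bk)B^* .
\]
By induction, $B^pA(\bk)=A(\bk)(B^*)^p$ for all $p\ge0$. Since $B=I+O(|\bk|)$, the binomial series defines a regular matrix $B^{-1/2}$. Put $X:=(B^{-1/2})^*$. The coefficients of the series are real, so $A(\bk)X=B^{-1/2}A(\bk)$. Consequently,
\[
X^*GS_1X=B^{-1/2}BB^{-1/2}A(\bk)=A(\bk).
\]
Set $J(\bk):=J_1X$ and $W(\bk):=X^*GX$. Then $X^{-1}S_1X=W(\bk)^{-1}A(\bk)$, which proves \eqref{red}. The bounds for $W(\bk)$ hold for small $\delta$.

Now let $M_2(a)<\infty$, and let $\equiv$ denote equality up to $O(|\bk|^2)$. We have $X^*\equiv I-\frac12(G-V)(W^0)^{-1}$, whence
\begin{equation}\label{ReV}
W(\bk)\equiv G-\tfrac12(G-V)-\tfrac12(G-V^*)=\Re V .
\end{equation}
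Since $P=J_0^*-Y^*$, we have $V=J_0^*\bW(\bk)J_1-Y^*\bW(\bk)J_1$. We compute the two terms separately.

We have $J_0^*\bW(0)J_1=W^0+Z^*\bA(0)J_1$. By \eqref{inv},
\[
\bA(0)J_1\equiv(W^0+\Sigma)S^0(\bk)-A(\bk)(I+Y).
\]
As $Z^*$ annihilates constants, it follows that
\[
J_0^*\bW(\bk)J_1\equiv W^0+J_0^*\bW^1(\bk)J_0+\Lambda S^0(\bk)-Z^*A(\bk)Y .
\]
For the second term we use $Q(\bk)\bW(\bk)J_1=0$, $Y^*Q(0)=Y^*$ and $Q(0)\Sigma=0$. Also $Q(\bk)\Sigma=-Q(\bk)A(\bk)Z$, because $Q(\bk)\bA(\bk)Z=0$. Therefore
\[
Y^*\bW(\bk)J_1=Y^*\bigl(Q(0)-Q(\bk)\bigr)\bW(\bk)J_1\equiv-Y^*Q(\bk)\Sigma\equiv Y^*A(\bk)Z .
\]
Together with \eqref{ReV} and \eqref{W1}, this gives \eqref{Wexp}.
\end{proof}

\subsection{The exponent $\beta$}\label{secbeta}
Let $|\bth|=1$. A \emph{mode} in the direction $\bth$ is a pair $(\gamma,u)\in\R\times\C^n$ such that
\[
A(\bth)u=\gamma W^0u,\qquad\langle W^0u,u\rangle=1,\qquad\gamma\ne0 .
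\]
The argument of Lemma \ref{lemQ} shows that $|\gamma|\ge\alpha/c_+$. For $r\ge0$ put
\begin{equation}\label{omega}
\omega(r):=\max|\langle W^1(\bth)u,u'\rangle| .
\end{equation}
The maximum is taken over all $\bth$ and all modes $(\gamma,u)$, $(\gamma',u')$ in the direction $\bth$ with $|\gamma-\gamma'|\le r$. The two modes may coincide.

\begin{lemma}
Either $\omega$ vanishes near zero, or there is a rational $\varkappa\ge0$ such that $\omega(r)\asymp r^\varkappa$ as $r\to+0$. We have $\varkappa=0$ if and only if $\omega(0)>0$.
\end{lemma}

\begin{proof}
The tuples $(\bth,\gamma,u,\gamma',u')$ form a compact semialgebraic set. By compactness, $\omega(r)\to\omega(0)$ as $r\to+0$. By the Tarski--Seidenberg theorem, $\omega$ is semialgebraic. A semialgebraic function on $(0,1)$ either vanishes near zero or has a Puiseux expansion there with leading term $cr^\varkappa$, where $c\ne0$ and $\varkappa\in\mathbb Q$; see \cite{BCR}.
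\end{proof}

If $\omega$ vanishes near zero, we put $\varkappa=\infty$. Define
\begin{equation}\label{beta}
\beta:=\max\{1/2,\ 1-\varkappa\}.
\end{equation}
Then $\omega(r)\le Cr^{1-\beta}$ for all $r\ge0$. If $\varkappa\le1/2$, then also $\omega(r)\ge cr^{1-\beta}$ for small $r$. For $\varkappa>1/2$ our lower bounds will use the following condition.

\begin{condition}\label{cubic}
For some unit vector $\bth$, the operator $\bM(t\bth)$ has an eigenvalue $\lambda(t)=\gamma t+\nu t^3+o(t^3)$, $t\to+0$, with $\gamma\ne0$ and $\nu\ne0$.
\end{condition}

\section{Approximation for the exponential $e^{-i\sigma\bM(\bk)}$}\label{S3}

\subsection{Reduction to matrices}
Let $\chi$ be the indicator function of $\R\setminus\{0\}$.

\begin{proposition}\label{propPhi}
Let $\varphi$ be a bounded Borel function on $\R$ with $\varphi(0)=0$. For $|\bk|\le\delta$ and $v\in\C^n$,
\begin{gather}
\|\varphi(\bM(\bk))v-J_0\varphi(S(\bk))v\|_{L_2(\Omega)}\le C|\bk|\,|v|\sup|\varphi|,\label{phi}\\
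|\chi(S(\bk))-\chi(S^0(\bk))|\le C|\bk| .\label{chi}
\end{gather}
\end{proposition}

\begin{proof}
We have $v=J_0v-Q(0)Yv=J(\bk)v-Q(\bk)Yv+O(|\bk||v|)$. The operator $\varphi(\bM(\bk))$ annihilates $\Ran Q(\bk)$, and $\varphi(\bM(\bk))J(\bk)=J(\bk)\varphi(S(\bk))$ by \eqref{red}. The norms of $\varphi(\bM(\bk))$ and $\varphi(S(\bk))$ are at most $C\sup|\varphi|$, since $\bM(\bk)$ and $S(\bk)$ are selfadjoint in uniformly equivalent inner products. This gives \eqref{phi}.

The matrix $I-\chi(S(\bk))$ is the projection onto $\Ker A(\bk)$ that is orthogonal with respect to $\langle W(\bk)\cdot,\cdot\rangle$. It is given by \eqref{Qtilde}, with $W(\bk)$ in place of $\bW(\bk)$ and the Euclidean projection onto $\Ker A(\bk)$ in place of $Q$. This expression is Lipschitz in the weight, uniformly in the projection. Since $W(\bk)-W^0=O(|\bk|)$, we obtain \eqref{chi}.
\end{proof}

It remains to study the matrix
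\[
\Delta(\bk,\sigma):=e^{-i\sigma S(\bk)}-e^{-i\sigma S^0(\bk)},\qquad|\bk|\le\delta,\quad\sigma\in\R .
\]
Both exponentials are uniformly bounded, and $S(\bk)-S^0(\bk)=O(|\bk|^2)$. By the Duhamel formula,
\begin{equation}\label{Delta1}
|\Delta(\bk,\sigma)|\le C\min\{1,|\sigma||\bk|^2\}.
\end{equation}

\subsection{A perturbation lemma for crossing eigenvalues}
The constants in the next lemma do not depend on the positions of the eigenvalues.

\begin{lemma}\label{lemCross}
Let $\beta\in[1/2,1]$, let $\Gamma=\diag(\gamma_1,\dots,\gamma_n)$ be real, and let a matrix $N$ satisfy
\begin{equation}\label{Nbound}
|N_{lp}|\le C_N|\gamma_l-\gamma_p|^{1-\beta},\qquad l,p=1,\dots,n .
\end{equation}
Put $\kappa_0:=(12n^2C_N)^{-1}$. If $L\ge1$, $T\in[-L,L]$, $\zeta\in\C$ and $|\zeta|L^\beta\le\kappa_0$, then
\[
|e^{-iT(\Gamma+\zeta N)}|\le3e .
\]
\end{lemma}

\begin{proof}
Fix $j$. Put $\rho_l:=|\gamma_l-\gamma_j|+L^{-1}$ and introduce the norm
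\[
|v|_j:=\max_l\,(L\rho_l)^\beta|v_l| .
\]
By \eqref{Nbound}, $|N_{lp}|\le C_N(\rho_l^{1-\beta}+\rho_p^{1-\beta})$. Since $L\rho_p\ge1$ and $\beta\ge1/2$,
\[
\rho_p^{1-\beta}(L\rho_p)^{-\beta}=L^{\beta-1}(L\rho_p)^{1-2\beta}\le L^{\beta-1}\le\rho_l^{1-\beta}.
\]
Hence $|(Nv)_l|\le2nC_N\rho_l^{1-\beta}|v|_j$. The matrix $R_j:=(\Gamma-(\gamma_j+iL^{-1})I)^{-1}$ is diagonal, and its $l$th entry has modulus at most $\sqrt2/\rho_l$. Therefore
\[
|\zeta R_jNv|_j\le3nC_N|\zeta|L^\beta|v|_j\le(4n)^{-1}|v|_j .
\]
Let $e_j$ be the $j$th coordinate vector, so that $|e_j|_j=1$. The vector $v^{(j)}:=(I+\zeta R_jN)^{-1}e_j$ satisfies $|v^{(j)}-e_j|_j\le(2n)^{-1}$. Applying $R_j^{-1}$ to its defining equation, we find
\[
(\Gamma+\zeta N-\gamma_jI)v^{(j)}=iL^{-1}(v^{(j)}-e_j).
\]
Let $U$ be the matrix with columns $v^{(1)},\dots,v^{(n)}$. The entries of $U-I$ have modulus at most $(2n)^{-1}$, so $|U-I|\le1/2$. Moreover,
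\[
U^{-1}(\Gamma+\zeta N)U=\Gamma+iL^{-1}U^{-1}(U-I).
\]
The last term has norm at most $L^{-1}$. Thus $|e^{-iT(\Gamma+\zeta N)}|\le|U||U^{-1}|e^{|T|/L}\le3e$.
\end{proof}

\subsection{Two-sided estimates for $\Delta(\bk,\sigma)$}

\begin{proposition}\label{propDelta}
Let $M_2(a)<\infty$, and let $\beta$ be given by \eqref{beta}.

\noindent $1^\circ$. For $|\bk|\le\delta$ and $\sigma\in\R$,
\begin{equation}\label{Delta2}
|\Delta(\bk,\sigma)|\le C\min\bigl\{1,\ |\bk|(1+|\sigma||\bk|)^\beta\bigr\}.
\end{equation}

\noindent $2^\circ$. Let $\varkappa\le1/2$. There are $T_0\ge1$ and $\kappa_1\in(0,\delta)$ with the following property. For every real $T$ with $|T|\ge T_0$ one can find a unit vector $\bth$ such that
\begin{equation}\label{Delta3}
|\Delta(t\bth,T/t)|\ge c\,t|T|^\beta\qquad\text{whenever }0<t|T|^\beta\le\kappa_1 .
\end{equation}

\noindent $3^\circ$. Under Condition \ref{cubic}, $|\Delta(t\bth,\sigma)|\ge1$ if $t>0$ is small enough and $|\sigma\nu|t^3=\pi$.
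\end{proposition}

\begin{proof}
Let $\bk=t\bth$ with $t=|\bk|>0$, and let $T=\sigma t$. Choose eigenvectors $u_1,\dots,u_n$ of $S^0(\bth)$ that are orthonormal with respect to $\langle W^0\cdot,\cdot\rangle$, with eigenvalues $\gamma_1,\dots,\gamma_n$. Passing to this basis changes norms by uniformly bounded factors. By \eqref{Wexp}, in this basis
\[
t^{-1}S^0(\bk)=\Gamma,\qquad t^{-1}S(\bk)=\Gamma+tN+O(t^2),\qquad N_{lp}=-\gamma_p\langle W^1(\bth)u_p,u_l\rangle .
\]
Condition \eqref{Nbound} holds uniformly in $\bth$. Indeed, if $\gamma_l\gamma_p\ne0$, it follows from $\omega(r)\le Cr^{1-\beta}$. If $\gamma_p=0$, then $N_{lp}=0$. If $\gamma_l=0\ne\gamma_p$, then $|\gamma_l-\gamma_p|\ge\alpha/c_+$.

Put $L=1+|T|$ and $\kappa=tL^\beta$. For $\kappa>\kappa_0/2$, estimate \eqref{Delta2} follows from the boundedness of $\Delta$. Let $\kappa\le\kappa_0/2$. By Lemma \ref{lemCross}, the entire function $\Psi(\zeta):=e^{-iT(\Gamma+\zeta N)}$ is bounded by $3e$ in the disc $|\zeta|\le\kappa_0L^{-\beta}$. The Cauchy inequalities give
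\[
t|\Psi'(0)|\le C\kappa,\qquad|\Psi(t)-\Psi(0)-t\Psi'(0)|\le C\kappa^2 .
\]
The lemma also bounds the group generated by $\Gamma+tN$ at all intermediate times. So the Duhamel formula yields $|e^{-i\sigma S(\bk)}-\Psi(t)|\le Ct^2|T|\le C\kappa^2$, where we used $\beta\ge1/2$. Thus
\begin{equation}\label{Dexp}
\Delta(\bk,\sigma)=t\Psi'(0)+O(\kappa^2),
\end{equation}
and $1^\circ$ follows.

Next,
\[
|\Psi'(0)_{lp}|=|N_{lp}|\,\Bigl|\int_0^Te^{ir(\gamma_l-\gamma_p)}\,dr\Bigr| .
\]
Let $\varkappa\le1/2$ and let $|T|$ be large. Take a direction $\bth$ that realizes $\omega(1/|T|)$, and expand the two extremal modes in the basis $u_j$. We find $l,p$ with $|\gamma_l-\gamma_p|\le1/|T|$ and $|N_{lp}|\ge c|T|^{\beta-1}$. For these indices the integral has modulus at least $|T|/2$, so $|\Psi'(0)|\ge c|T|^\beta$. If $\kappa_1$ is small enough, the remainder in \eqref{Dexp} is at most half of the main term. This proves $2^\circ$.

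Finally, assume Condition \ref{cubic}. For small $t>0$ we have $0<|\lambda(t)|<d_0/2$. A corresponding eigenvector is orthogonal to $\Ker\bM(t\bth)$ in $\mathfrak H(t\bth)$, and so lies in $\Ran F(t\bth)$. By \eqref{red}, $S(t\bth)v=\lambda(t)v$ for a unit vector $v=v(t)$. Then $(S^0(\bth)-\gamma I)v=O(t)$. Since $\bth$ is fixed, $v$ lies within $O(t)$ of $\Ker(S^0(\bth)-\gamma I)$. Hence
\[
\Delta(t\bth,\sigma)v=(e^{-i\sigma\lambda(t)}-e^{-i\sigma\gamma t})v+O(t)
\]
uniformly in $\sigma$. If $|\sigma\nu|t^3=\pi$, the modulus of the bracket tends to $2$ as $t\to0$.
\end{proof}

\section{Homogenization of symmetric hyperbolic systems and of the Maxwell system}\label{S4}

\subsection{The error operators}
For $0<\eps\le1$ put
\[
\bW_\eps u(\bx)=w(\bx/\eps)u(\bx)+\eps^{-d}\int_{\R^d}K(\bx/\eps,\by/\eps)u(\by)\,d\by ,
\]
and let $\bM_\eps=\bW_\eps^{-1}A(\bD)$ and $\bM^0=(W^0)^{-1}A(\bD)$. Let $\Pi_\eps$ be the Fourier multiplier whose symbol is the indicator function of $\eps^{-1}\widetilde\Omega$. The operator $\cP_\eps:=\chi(\bM_\eps)$ projects along $\Ker A(\bD)$ onto the fields $u$ with $\bW_\eps u\perp\Ker A(\bD)$. For the Maxwell system this is the divergence constraint in \eqref{maxwell}. Put also $\cP^0:=\chi(\bM^0)$.

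We measure the error in three ways:
\begin{align*}
\cE_1(\eps,\tau)&:=e^{-i\tau\bM_\eps}-e^{-i\tau\bM^0}-Y^\eps\Pi_\eps(e^{-i\tau\bM^0}-I),\\
\cE_2(\eps,\tau)&:=e^{-i\tau\bM_\eps}\cP_\eps-(I+Y^\eps\Pi_\eps)e^{-i\tau\bM^0}\cP^0,\\
\cE_3(\eps,\tau)&:=\cP_\eps(e^{-i\tau\bM_\eps}-e^{-i\tau\bM^0}).
\end{align*}
The first refers to arbitrary initial fields, and the second to fields satisfying the constraint. The third is dual to the error for the inductions. We write $\|\cdot\|_s$ for the norm of an operator from $H^s(\R^d;\C^n)$ to $L_2(\R^d;\C^n)$.

\begin{lemma}\label{lemTransfer}
For $j=1,2,3$, $s\ge0$ and $\tau\in\R$ we have
\begin{align}
\|\cE_j(\eps,\tau)\|_s&\le C\eps^{\min\{s,1\}}+C\sup_{|\eps\bxi|\le\delta}\langle\bxi\rangle^{-s}|\Delta(\eps\bxi,\tau/\eps)|,\label{up}\\
\langle\bxi\rangle^s\|\cE_j(\eps,\tau)\|_s&\ge|\Delta(\eps\bxi,\tau/\eps)|-C\eps|\bxi|,\qquad|\eps\bxi|<\delta .\label{low}
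\end{align}
\end{lemma}

\begin{proof}
Let $U_\eps f(\bx)=\eps^{d/2}f(\eps\bx)$, so that $\bM_\eps=\eps^{-1}U_\eps^*\bM U_\eps$. If $f=\Pi_\eps f$, then $\mathcal GU_\eps f(\bk,\bx)=\eps^{-d/2}\widehat f(\bk/\eps)$ does not depend on $\bx$. It follows that $Y^\eps\Pi_\eps$ is uniformly bounded in $L_2$, and hence so is each $\cE_j$. For such $f$ we also get
\begin{equation}\label{planch}
\|\cE_j(\eps,\tau)f\|_{L_2}^2=\int_{\eps^{-1}\widetilde\Omega}\|\mathcal F_j(\eps\bxi,\tau/\eps)\widehat f(\bxi)\|^2_{L_2(\Omega)}\,d\bxi ,
\end{equation}
where $\mathcal F_j(\bk,\sigma)$ is the restriction of the corresponding fiber operator to constants. For instance,
\[
\mathcal F_1(\bk,\sigma)v=(e^{-i\sigma\bM(\bk)}-I)v-J_0(e^{-i\sigma S^0(\bk)}-I)v .
\]
We claim that, uniformly in $\sigma$,
\begin{equation}\label{Fj}
\|\mathcal F_j(\bk,\sigma)-J_0\Delta(\bk,\sigma)\|\le C|\bk|,\qquad|\bk|\le\delta .
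\end{equation}
For $j=1$ this is \eqref{phi} with $\varphi(\lambda)=e^{-i\sigma\lambda}-1$. Put $\mathcal D_\eps:=\cP_\eps-(I+Y^\eps\Pi_\eps)\cP^0$. By \eqref{phi} with $\varphi=\chi$ and by \eqref{chi}, the fiber of $\mathcal D_\eps$ on constants is $O(|\bk|)$. Since $\cE_2=\cE_1+\mathcal D_\eps$ and $\cE_3=\cE_2-\mathcal D_\eps e^{-i\tau\bM^0}$, the claim follows.

The part of a function $f$ with frequencies $|\eps\bxi|>\delta$ has $L_2$-norm at most $C\eps^{\min\{s,1\}}\|f\|_{H^s}$. For $|\eps\bxi|\le\delta$ we have $\eps|\bxi|\langle\bxi\rangle^{-s}\le\eps^{\min\{s,1\}}$. So \eqref{planch} and \eqref{Fj} imply \eqref{up}. To get \eqref{low}, let $\widehat f$ concentrate at $\bxi$, and use the continuity of $\Delta$ and the inequality $\|J_0v\|_{L_2}\ge|v|$.
\end{proof}

\subsection{Main results}
We begin with the estimate that holds for all systems.

\begin{theorem}\label{thBasic}
Let $M_1(a)<\infty$. For $j=1,2,3$, $0\le s\le2$, $0<\eps\le1$ and $\tau\in\R$,
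\[
\|\cE_j(\eps,\tau)\|_s\le C\bigl(\eps(1+|\tau|)\bigr)^{s/2}.
\]
\end{theorem}

\begin{proof}
By \eqref{Delta1}, $|\Delta(\eps\bxi,\tau/\eps)|\le C(\eps|\tau||\bxi|^2)^{s/2}$. It remains to apply \eqref{up}.
\end{proof}

The \emph{main result} of the paper is the following theorem.

\begin{theorem}\label{thMain}
Let $M_2(a)<\infty$, and let $\varkappa$ and $\beta$ be defined as in Section \ref{secbeta}. Let $j=1,2,3$ and $0<\eps\le1$.

\noindent $1^\circ$. For $0\le s\le1+\beta$ and $\tau\in\R$,
\begin{equation}\label{mainup}
\|\cE_j(\eps,\tau)\|_s\le C\min\bigl\{1,\eps(1+|\tau|)^\beta\bigr\}^{\frac s{1+\beta}} .
\end{equation}

\noindent $2^\circ$. Let $\varkappa\le1/2$; this is so whenever $\beta>1/2$. There is $\tau_0\ge1$, and for each $s\ge0$ there is $c_s>0$, such that
\begin{align}
\|\cE_j(\eps,\tau)\|_s&\ge c_s\min\{1,\eps|\tau|^\beta\}^{\frac s{1+\beta}},&&|\tau|\ge\tau_0\eps,\label{mainlow1}\\
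\|\cE_j(\eps,\tau)\|_s&\ge c_s\min\{1,\eps|\tau|^\beta\},&&|\tau|\ge\tau_0 .\label{mainlow2}
\end{align}

\noindent $3^\circ$. If $\beta=1/2$ and Condition \ref{cubic} holds, then \eqref{mainlow1} is valid as well.
\end{theorem}

So in case $2^\circ$ the error has exactly the order $\min\{1,\eps|\tau|^\beta\}^{\min\{1,\,s/(1+\beta)\}}$ for every $s\ge0$ and $|\tau|\ge\tau_0$. At a fixed time $\tau\ne0$, it is $O(\eps)$ if and only if $s\ge1+\beta$.

\begin{proof}
By \eqref{Delta2},
\[
|\Delta(\eps\bxi,\tau/\eps)|\le C\min\bigl\{1,\eps(1+|\tau|)^\beta\langle\bxi\rangle^{1+\beta}\bigr\}
\le C\bigl(\eps(1+|\tau|)^\beta\bigr)^{\frac s{1+\beta}}\langle\bxi\rangle^s .
\]
Also $\eps^{\min\{s,1\}}\le\eps^{s/(1+\beta)}$. So \eqref{mainup} follows from \eqref{up} and the uniform boundedness of $\cE_j$ in $L_2$.

To prove \eqref{mainlow1}, define $t>0$ and $T$ by the relations $T=\tau t/\eps$ and $t|T|^\beta=\kappa_1$. Then
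\[
|T|=\Bigl(\frac{\kappa_1|\tau|}\eps\Bigr)^{\frac1{1+\beta}},\qquad t=\kappa_1|T|^{-\beta},\qquad
\frac t\eps=\Bigl(\frac{\kappa_1}{\eps|\tau|^\beta}\Bigr)^{\frac1{1+\beta}} .
\]
If $|\tau|/\eps\ge\tau_0$ and $\tau_0$ is large, then $|T|\ge T_0$ and $t$ is as small as we wish. Take $\bth$ from Proposition \ref{propDelta}$(2^\circ)$ and put $\bxi=t\bth/\eps$. By \eqref{Delta3}, the right-hand side of \eqref{low} is at least $c\kappa_1-Ct\ge c\kappa_1/2$. This gives \eqref{mainlow1}.

Let $|\tau|\ge\tau_0$. If $\eps|\tau|^\beta>\kappa_1$, then \eqref{mainlow2} follows from \eqref{mainlow1}. Otherwise apply \eqref{Delta3} with $T=\tau$ and $t=\eps$, and then \eqref{low} with $\bxi=\bth$. We obtain
\[
2^{s/2}\|\cE_j(\eps,\tau)\|_s\ge\eps(c|\tau|^\beta-C),
\]
which suffices if $\tau_0$ is large.

For $3^\circ$, put $t=(\pi\eps/|\nu\tau|)^{1/3}$ and $\bxi=t\bth/\eps$. Then $t$ is small when $|\tau|/\eps$ is large, and $|\bxi|\asymp(\eps|\tau|^{1/2})^{-2/3}$. It remains to use Proposition \ref{propDelta}$(3^\circ)$ and \eqref{low}.
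\end{proof}

\subsection{Long times. Sources}
Let $M_m(a)<\infty$. Let $W_{(m)}(\bk)$ be the Taylor polynomial of degree $m-1$ of $W(\bk)$ at zero. Choose $\delta_m\in(0,\delta]$ so that $W_{(m)}(\bk)\ge\frac12c_-I$ for $|\bk|\le\delta_m$, and redefine $W_{(m)}(\bk)$ as $W^0$ outside this ball. Let $W_{(\infty)}(\bk)$ be $W(\bk)$ for $|\bk|\le\delta$ and $W^0$ elsewhere.

Denote by $\cE^{(m)}$ and $\cE^{(\infty)}$ the operators obtained from $\cE_1$ by replacing $\bM^0$ with $W_{(m)}(\eps\bD)^{-1}A(\bD)$ and $W_{(\infty)}(\eps\bD)^{-1}A(\bD)$, respectively. These effective systems differ from the classical one only by spatial dispersion in the material law.

\begin{theorem}\label{thLong}
Let $M_m(a)<\infty$. For $0<\eps\le1$ and all $\tau\in\R$,
\[
\|\cE^{(\infty)}(\eps,\tau)\|_1\le C\eps,\qquad\|\cE^{(m)}(\eps,\tau)\|_{m+1}\le C_m(\eps+\eps^m|\tau|).
\]
\end{theorem}

\begin{proof}
Both new groups are uniformly bounded Fourier multipliers, so the proof of \eqref{up} applies. For $\cE^{(\infty)}$ the matrix that replaces $\Delta$ is zero. For $\cE^{(m)}$ we use $\delta_m$ in place of $\delta$. Since $|W(\bk)-W_{(m)}(\bk)|\le C_m|\bk|^m$, the Duhamel formula bounds this matrix by $C_m|\sigma||\bk|^{m+1}=C_m\eps^m|\tau||\bxi|^{m+1}$.
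\end{proof}

Next, consider the problem $\partial_\tau(\bW_\eps u_\eps)=-iA(\bD)u_\eps+q$, $u_\eps(0)=0$. For the Maxwell system, $q$ describes an external current. Let $u_0$ solve the same problem with $W^0$ in place of $\bW_\eps$.

\begin{theorem}\label{thSource}
Let $M_2(a)<\infty$ and $\tau>0$. Let $q\in L_1(0,\tau;H^{1+\beta})$ and $\partial_\tau q\in L_1(0,\tau;L_2)$. Then
\begin{multline*}
\|u_\eps(\tau)-(I+Y^\eps\Pi_\eps)u_0(\tau)\|_{L_2}\\
\le C\eps\Bigl((1+\tau)^\beta\|q\|_{L_1(0,\tau;H^{1+\beta})}+\|q(0)\|_{L_2}+\|\partial_\tau q\|_{L_1(0,\tau;L_2)}\Bigr).
\end{multline*}
\end{theorem}

\begin{proof}
We have $u_\eps(\tau)=\int_0^\tau e^{-i(\tau-\tau')\bM_\eps}\bW_\eps^{-1}q(\tau')\,d\tau'$, and similarly for $u_0$. The frequencies $|\eps\bxi|>\delta$ of $q$ contribute at most $C\eps\|q\|_{L_1(0,\tau;H^1)}$.

For $|\bk|\le\delta$ and $v\in\C^n$ write
\[
\bW(\bk)^{-1}v=F(\bk)\bW(\bk)^{-1}v+r(\bk)v .
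\]
By \eqref{red}, $F(\bk)=J(\bk)W(\bk)^{-1}J(\bk)^*\bW(\bk)$. Also $J(\bk)^*v=v+O(|\bk||v|)$. Hence
\[
e^{-i\sigma\bM(\bk)}F(\bk)\bW(\bk)^{-1}v=J_0e^{-i\sigma S^0(\bk)}(W^0)^{-1}v+O\bigl((|\bk|+|\Delta(\bk,\sigma)|)|v|\bigr).
\]
The main term produces $(I+Y^\eps\Pi_\eps)u_0$. By \eqref{Delta2}, the remainder gives the first term of the required bound.

Since $Q(\bk)v=0$, both $\widetilde Q(\bk)$ and $F(\bk)$ annihilate $r(\bk)v$. So $r(\bk)v$ lies in the spectral subspace of $\bM(\bk)$ for $|\lambda|\ge d_0/2$. Integration by parts, with $\bk=\eps\bxi$, gives
\[
\Bigl\|\int_0^\tau e^{-i(\tau-\tau')\bM(\bk)/\eps}r(\bk)\widehat q(\tau',\bxi)\,d\tau'\Bigr\|_{L_2(\Omega)}
\le C\eps\Bigl(|\widehat q(0,\bxi)|+\int_0^\tau|\partial_{\tau'}\widehat q(\tau',\bxi)|\,d\tau'\Bigr).
\]
It remains to take the $L_2$-norm in $\bxi$ and apply the Minkowski inequality.
\end{proof}

\subsection{The Maxwell system}
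System \eqref{maxwell} corresponds to $d=3$, $n=6$, $K=0$, and
\[
u=(\bE,\bH),\qquad A(\bxi)u=(-\bxi\times\bH,\ \bxi\times\bE),\qquad w=\diag(\eta,\mu).
\]
For $\bxi\ne0$ the matrix $A(\bxi)$ is real and symmetric, with double eigenvalues $0$ and $\pm|\bxi|$. The space $\Ker A(\bD)$ consists of pairs of curl free fields, and $\Ran Q(0)$ consists of pairs of gradients of periodic $H^1$-functions. So $Y=\diag(Y_\eta,Y_\mu)$ and $W^0=\diag(\eta^0,\mu^0)$. Here the columns of $Y_\eta$ are the gradients of the periodic solutions of $\dvg\eta(\nabla\Phi_j+e_j)=0$, and $\eta^0=\int_\Omega\eta(I+Y_\eta)\,d\bx$; the same holds for $\mu$.

The matrix $S^0(\bth)$ has two positive eigenvalues $\gamma_1(\bth)\ge\gamma_2(\bth)$. The set of \emph{optical axes} is
\[
\mathcal O:=\{\bth\in\mathbb S^2:\gamma_1(\bth)=\gamma_2(\bth)\}.
\]
Since $\eta$ and $\mu$ are real, $Y$ and $\Sigma$ are real and $Z$ is purely imaginary. By \eqref{W1}, $iW^1(\bth)$ is a real antisymmetric matrix. Let $u_1,u_2$ be a real basis of the positive spectral subspace of $S^0(\bth)$, orthonormal with respect to $\langle W^0\cdot,\cdot\rangle$. Define the \emph{gyration} by
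\[
\mathfrak g(\bth):=|\langle W^1(\bth)u_1,u_2\rangle| .
\]
By antisymmetry, it does not depend on the basis. The subspace depends smoothly on $\bth$, so $\mathfrak g$ is Lipschitz.

\begin{theorem}\label{thMaxwell}
Let $\eta$ and $\mu$ be real symmetric periodic matrices that are measurable, bounded and uniformly positive definite.

\noindent $1^\circ$. If $\mathfrak g(\bth)\ne0$ for some $\bth\in\mathcal O$, then $\varkappa=0$ and $\beta=1$.

\noindent $2^\circ$. If $\mathfrak g=0$ on $\mathcal O$, then $\varkappa\ge1/2$ and $\beta=1/2$.

\noindent $3^\circ$. The quantity \eqref{es} satisfies $\mathfrak e_s(\eps,\tau)\asymp\|\cE_3(\eps,-\tau)\|_s$. So all assertions of Theorem \ref{thMain} apply to it.
\end{theorem}

\begin{proof}
For small $r$, only modes with speeds of the same sign enter \eqref{omega}. Replacing $\bth$ by $-\bth$, we may take the speeds positive. In a real orthonormal eigenbasis $u_1,u_2$, the form $\langle W^1(\bth)\cdot,\cdot\rangle$ has zero diagonal, and its off-diagonal entries have modulus $\mathfrak g(\bth)$. We shall see below that $\mathcal O\ne\varnothing$. Hence, for small $r$,
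\begin{equation}\label{omegaM}
\omega(r)=\max\{\mathfrak g(\bth):\gamma_1(\bth)-\gamma_2(\bth)\le r\}.
\end{equation}
This proves $1^\circ$.

We now show that
\begin{equation}\label{gap}
\gamma_1(\bth)-\gamma_2(\bth)\ge c\dist(\bth,\mathcal O)^2 .
\end{equation}
The computation is classical in crystal optics \cite{BW}. Put $L=(\mu^0)^{-1/2}$, and substitute $\bth=L\bth'$, $\bE=L\bE'$, $\bH=L\bH'$, $\gamma=\gamma'\det L$. Since $Lv\times Lv'=(\det L)L^{-1}(v\times v')$, the equation for a mode becomes
\[
\bth'\times\bE'=\gamma'\bH',\qquad-\bth'\times\bH'=\gamma'b^{-1}\bE',\qquad b:=(L\eta^0L)^{-1}.
\]
Eliminating $\bH'$, we see that $b^{-1}\bE'$ is an eigenvector of the compression of $b$ to the plane $(\bth')^\perp$, with eigenvalue $(\gamma'/|\bth'|)^2$.

Let $b_1\ge b_2\ge b_3$ be the eigenvalues of $b$. If $b_1=b_3$, then $\mathcal O=\mathbb S^2$ and \eqref{gap} is trivial. Otherwise, in an orthonormal eigenbasis of $b$,
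\[
b=b_2I+\frac{b_1-b_3}2\bigl(\bn_+\bn_-^t+\bn_-\bn_+^t\bigr),\qquad
\bn_\pm=\frac{(\sqrt{b_1-b_2},\ 0,\ \pm\sqrt{b_2-b_3})^t}{\sqrt{b_1-b_3}} .
\]
For vectors $v,v'$ in a plane, the eigenvalues of $v(v')^t+v'v^t$ are $\langle v,v'\rangle\pm|v||v'|$. So the two eigenvalues of the compression differ by
\[
(b_1-b_3)\,|\bth'|^{-2}\,|\bth'\times\bn_+|\,|\bth'\times\bn_-| .
\]
Thus $\mathcal O$ consists of the unit vectors parallel to $L\bn_+$ or $L\bn_-$. Each of the last two factors is at least $c\dist(\bth,\mathcal O)$, and \eqref{gap} follows.

If $\mathfrak g=0$ on $\mathcal O$, then
\[
\mathfrak g(\bth)\le C\dist(\bth,\mathcal O)\le C(\gamma_1(\bth)-\gamma_2(\bth))^{1/2}.
\]
By \eqref{omegaM}, $\omega(r)\le Cr^{1/2}$, which proves $2^\circ$.

Finally, $z_\eps(\tau)=\bW_\eps e^{-i\tau\bM_\eps}\bW_\eps^{-1}z=(e^{i\tau\bM_\eps})^*z$, and likewise $z_0(\tau)=(e^{i\tau\bM^0})^*z$. The operator $\cP_\eps^*$ is a uniformly bounded projection onto $(\Ker A(\bD))^\perp$, the space of divergence free pairs. For $z$ in this space,
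\[
z_\eps(\tau)-z_0(\tau)=\cE_3(\eps,-\tau)^*z .
\]
Since $\cE_3^*=\cE_3^*\cP_\eps^*$, assertion $3^\circ$ follows.
\end{proof}

\subsection{Concluding remarks}

1. If $s>d/2$, then $\Pi_\eps$ may be replaced by $I$ in Theorem \ref{thBasic} and in \eqref{mainup}. Indeed, the Cauchy inequality applied to the series defining $\mathcal G$ gives
\[
\|Y^\eps(I-\Pi_\eps)f\|_{L_2}\le C_s\eps^s\|Y\|_{L_2(\Omega)}\|f\|_{H^s}.
\]
For the Maxwell system this covers $s=2$.

2. A second order system $\rho^\eps\partial_\tau^2v=-b(\bD)^*g^\eps b(\bD)v$, with $b(\bxi)$ injective for $\bxi\ne0$, corresponds to
\[
w=\diag(\rho,g^{-1}),\qquad A(\bxi)=\begin{pmatrix}0&b(\bxi)^*\\ b(\bxi)&0\end{pmatrix}.
\]
The first block row of $Y$ is then zero. For $\rho=I$, the upper left block of $\cE_1$ is the difference of the cosines in \eqref{cos}. So \eqref{mainup} improves \eqref{cos} whenever $\omega(0)=0$, with no hypothesis on multiplicities.

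3. For $\varkappa>1/2$ we claim a lower bound only under Condition \ref{cubic}. Some hypothesis is necessary there, since the error vanishes for constant coefficients.

\section{Appendix: examples}\label{S5}

In all examples $K=0$, and $h>0$ is a small fixed number. If $Y=0$, then \eqref{W1} gives, for any two modes in the direction $\bth$,
\begin{equation}\label{Y0}
\langle W^1(\bth)u,u'\rangle=\tfrac12(\gamma+\gamma')\langle\Lambda u,u'\rangle .
\end{equation}

\subsection{A Maxwell system with $\beta=1$}
Let
\[
\eta=\mu=I+h\begin{pmatrix}\cos2\pi x_3&\sin2\pi x_3&0\\ \sin2\pi x_3&-\cos2\pi x_3&0\\0&0&0\end{pmatrix}.
\]
The columns are divergence free, so $Y=0$ and $W^0=I$. Put $v=\frac12(1,i,0)^t$ and $u=(v,-iv)$. Then $(1,u)$ is a mode in the direction $e_3$. We have
\[
\Sigma u=he^{2\pi ix_3}(\overline v,-i\overline v),\qquad\bA(0)\Sigma u=-2\pi\Sigma u .
\]
Hence $Zu=-\Sigma u/(2\pi)$. By \eqref{Y0}, $\langle W^1(e_3)u,u\rangle=-h^2/(2\pi)$. Thus $\omega(0)>0$ and $\beta=1$.

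\subsection{A Maxwell system for which $\beta=1/2$ is sharp}
Suppose that $w(-\bx)=w(\bx)$. The reflection $\bx\mapsto-\bx$ commutes with $\bW(0)$ and $Q(0)$, and anticommutes with $\bA(0)$. So $Y$ and $\Sigma$ are even, $Z$ is odd, and $W^1=0$. Hence $\beta=1/2$ for every centrally symmetric medium.

Take $\eta=(1+h\cos2\pi x_3)I$, $\mu=I$ and $\bk=te_3$. Bloch waves with $\bE=(E(x_3),0,0)$ satisfy the Mathieu equation $-E''=\lambda^2(1+h\cos2\pi x_3)E$. For $E=\sum_pE_pe^{i(t+2\pi p)x_3}$ it reads
\[
\bigl((t+2\pi p)^2-\lambda^2\bigr)E_p=\tfrac12h\lambda^2(E_{p-1}+E_{p+1}),\qquad p\in\Z .
\]
Let $E_0=1$. For small $t$ and $\lambda$, the equations with $p\ne0$ are uniquely solvable in $\ell_2$, and $E_{\pm1}=h\lambda^2(8\pi^2)^{-1}(1+o(1))$. The equation with $p=0$ becomes $t^2-\lambda^2=h^2\lambda^4(8\pi^2)^{-1}(1+o(1))$. So the lowest positive branch is
\[
\lambda(t)=t-\frac{h^2}{16\pi^2}t^3+o(t^3),
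\]
and Condition \ref{cubic} holds.

\subsection{A system of wave equations with $\beta=3/4$}
Let $d=2$ and $u=(v,p,q)\in\C^3\times\C^3\times\C^3$. Put
\[
A(\bxi)u=(\xi_1p+\xi_2q,\ \xi_1v,\ \xi_2v),\qquad
g_1=\begin{pmatrix}1&0&0\\0&1&1\\0&1&2\end{pmatrix},\qquad g_2=\diag(1,1,2),
\]
\[
w=\diag\Bigl(I+h\cos(2\pi x_1)\,e_1e_1^t,\ \ g_1^{-1}+h\sin(2\pi x_1)\,(e_1e_2^t+e_2e_1^t),\ \ g_2^{-1}\Bigr).
\]
The symbol has rank $6$. Eliminating $p$ and $q$, we get a real system of three wave equations for $v$.

The oscillating part of $w$ depends only on $x_1$, and its columns are orthogonal to the subspace $\Ker A(1,0)=\{(0,0,q)\}$. Therefore $Y=0$ and $W^0=\diag(I,g_1^{-1},g_2^{-1})$. Integrating in $x_1$, we find
\[
Zu=\frac{ih}{2\pi}\Bigl(-\cos(2\pi x_1)(p_2e_1+p_1e_2),\ \ \sin(2\pi x_1)v_1e_1,\ \ 0\Bigr),
\]
whence
\begin{equation}\label{Lam}
\langle\Lambda u,u'\rangle=\frac{ih^2}{4\pi}\bigl(v_1\overline{p_2'}-p_2\overline{v_1'}\bigr).
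\end{equation}
The modes are determined by $\gamma p=\theta_1g_1v$, $\gamma q=\theta_2g_2v$ and $\gamma^2v=(\theta_1^2g_1+\theta_2^2g_2)v$. One branch is $\gamma^2=1$, with $v$ parallel to $e_1$ and $p_2=0$. The other two are
\[
\gamma_\pm^2=\tfrac32\pm\sqrt{\tfrac14+\theta_1^4},\qquad\text{with }v_1=0 .
\]

For $\theta_1=0$ we have $p=0$, so \eqref{Lam} vanishes for all pairs of modes. For $\theta_1\ne0$ the speeds are simple, and \eqref{Lam} vanishes for $u'=u$. Thus $\omega(0)=0$.

Up to a common sign, the only speeds that approach each other are $1$ and $\gamma_-$. Their difference has order $\theta_1^4$. As $\theta_1\to0$, the vector $v'$ of the mode with speed $\gamma_-$ becomes parallel to $e_2$, so $|p_2'|\asymp|\theta_1|$. By \eqref{Y0} and \eqref{Lam}, the coupling of these two modes has order $|\theta_1|$. Consequently $\omega(r)\asymp r^{1/4}$ and $\beta=3/4$.

By Theorem \ref{thMain}, the error for this system at a fixed time $\tau\ne0$ is $O(\eps)$ exactly when $s\ge7/4$. The effective system ceases to approximate the dynamics at times of order $\eps^{-4/3}$.

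\end{document}
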